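\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\I}[1]{\mathbf{1}_{[#1]}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bT}{\overline{T}}
\newcommand{\convdist}{\xrightarrow{\ \mathrm{d}\ }}

\begin{document}

\title[A short proof for random tree-weighted graphs]{The scaling limit of the tree in a random tree-weighted graph: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choose a simple graph with prescribed degrees and a spanning tree of it, uniformly among all such pairs. Addario-Berry and Barrett showed that, under a second moment condition on the degrees, the rescaled tree converges in distribution to the Brownian continuum random tree. We give a short proof under the same hypotheses. For multigraphs, the result follows quickly from a theorem of Broutin and Marckert. We observe that forcing a multigraph to contain finitely many given edges produces, after deletion and contraction, another instance of the same model, so the tree has the same limit. Inclusion--exclusion over loops and double edges then yields the result for simple graphs.
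\end{abstract}

\maketitle

\section{\bf Introduction}\label{sec:intro}

A \emph{simple tree-rooted graph} on $[n]=\{1,\dots,n\}$ is a triple $(g,t,\gamma)$ consisting of a simple graph $g$ with vertex set $[n]$, a spanning tree $t$ of $g$, and an oriented edge $\gamma$ of $g$ lying outside $t$. The tree is rooted at the tail of $\gamma$. The \emph{child sequence} of a rooted tree on $[n]$ lists the numbers of children of the vertices $1,\dots,n$.

A \emph{degree sequence} is a sequence $d=(d_1,\dots,d_n)$ of positive integers, and its empirical distribution is $p_d(k)=\#\{i:d_i=k\}/n$. For a distribution $p$ on the integers, let $\mu_r(p)=\sum_k k^rp(k)$. We write $(x)_j=x(x-1)\cdots(x-j+1)$.

For a finite tree $t$ and $s>0$, let $st$ be the vertex set of $t$, equipped with $s$ times the graph distance and with the uniform probability measure. Let $\cT$ be the Brownian continuum random tree, coded by twice a standard Brownian excursion. Trees converge in the rooted Gromov--Hausdorff--Prokhorov (GHP) topology \cite{ADH}; convergence without roots is a consequence. Our purpose is to give a short proof of the following result.

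\begin{thm}[Addario-Berry and Barrett \cite{AB}]\label{thm:main}
For each $n$, let $d^n$ be a degree sequence of length $n$ whose sum is even and at least $2n$. Assume that, for some probability distribution $p$ on the positive integers,
\begin{enumerate}
\item[(a)] $p_{d^n}\to p$ pointwise and $p(2)<1$, and
\item[(b)] $\mu_2(p_{d^n})\to\mu_2(p)<\infty$.
\end{enumerate}
Then
\[
\sigma:=\frac{1}{\mu_1(p)-1}\Big(\sum_{k\ge1}(k-1)(k-2)p(k)\Big)^{1/2}
\]
lies in $(0,\infty)$, and simple tree-rooted graphs with degree sequence $d^n$ exist for all large $n$. If $(G_n,T_n,\Gamma_n)$ is a uniformly random one, then
\[
\frac{\sigma}{n^{1/2}}\,T_n\convdist\cT
\]
in the GHP topology.
\end{thm}

Apart from Cayley's formula for trees with given degrees, the only result we import is the invariance principle of Broutin and Marckert \cite{BM} for uniform trees with a given child sequence. The original proof relies on it as well.

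\subsection{Related work}
The only previous proof of Theorem~\ref{thm:main} that we know is that of \cite{AB}. It constructs a multigraph model using a variant of Pitman's additive coalescent, applies \cite{BM} to its tree, and then shows that the probability of simplicity \emph{given the tree} converges to a constant. This last step takes most of the work. It needs concentration of the joint degrees of adjacent vertices in the tree, a Poisson approximation theorem for the union of a fixed graph and a configuration model, and a separate argument when $\mu_1(p)=2$. We keep the multigraph model and the appeal to \cite{BM}; Proposition~\ref{prop:count}(2) and Section~\ref{sec:conc} are counterparts of results in \cite{AB}, proved here directly. We bypass the last step entirely, and do not reprove the auxiliary results that go into it.

The closest work in technique is by Greenhill, Kwan and Wind \cite{GKW}. They count regular configurations with a spanning tree, and compute factorial moments of short cycle counts by contracting the tree edges on the cycles. Proposition~\ref{prop:count}(1) and formula~\eqref{eq:exact} are versions of their calculations for arbitrary degrees. Contraction of a prescribed forest, and the hypergeometric law of the tree degrees, also appear in Greenhill, Isaev, Kwan and McKay \cite{GIKM}. Both papers concern the number of spanning trees rather than their geometry.

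The moment method for loops and double edges goes back to Bollob\'as \cite{Bol}. The idea of transferring a distributional limit to simple graphs by conditioning on specified loops and double edges is described by Janson \cite{Jan}, who points to \cite{JL} for an earlier use. Our count of overlapping loops and double edges is also of the kind used in \cite{Jan}. What we add is the observation that contraction preserves the hypotheses of Theorem~\ref{thm:main} and hardly changes the tree. The conditioned limit theorems that this method requires are therefore instances of the unconditioned one.

\subsection{Overview of the proof}
In Section~\ref{sec:model} we define and count configurations, which are multigraphs built from half-edges and carrying a spanning tree. In Section~\ref{sec:conc} we deduce from \cite{BM} that the rescaled tree $\bT$ of a uniform configuration converges to $\cT$.

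Section~\ref{sec:poisson} contains the main step. Conditionally on the presence of finitely many given edges, deleting or contracting those edges leaves a uniform configuration with almost the same degrees, so $\bT$ still converges to $\cT$. Let $X$ count loops and double edges. Summing over the possible positions of $j$ of these gives, for bounded continuous $f$,
\[
\E\big[f(\bT)\,(X)_j\big]=\lambda_n^j\,\E f(\cT)+o(1),
\]
where $\lambda_n$ is bounded and does not depend on $f$ or $j$. In Section~\ref{sec:final}, inclusion--exclusion turns this into $\E[f(\bT)\mid X=0]\to\E f(\cT)$, which is the theorem. The value of $\lambda_n$ is never needed. Two routine degree estimates are proved in Appendix~\ref{app}.

\section{Tree-weighted configurations with a fixed degree sequence}\label{sec:model}

Let $d$ be a degree sequence of length $n\ge2$ with sum $2(n-1+M)$, where $M\ge0$ is an integer, and set
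\[
N=\sum_{i=1}^n(d_i-1)=n-2+2M.
\]
Attach $d_i$ distinguishable half-edges to each vertex $i$. A \emph{configuration} is a perfect matching of the half-edges whose pairs, called edges, are coloured red or blue so that the red edges form a spanning tree on $[n]$. There are thus $M$ blue edges. A \emph{rooted} configuration also has a distinguished blue half-edge, whose vertex is the root of the red tree. When $M\ge1$, let $C=C(d)$ be a uniformly random rooted configuration and let $T(d)$ be its rooted red tree. Every configuration has $2M$ rootings, so $C$ remains uniform when its root is forgotten.

Each simple tree-rooted graph with degree sequence $d$ arises from exactly $\prod_i d_i!$ rooted configurations, the distinguished half-edge being the tail of $\gamma$. Hence \emph{conditioning $C$ to have no loops or multiple edges gives a uniformly random simple tree-rooted graph.}

\begin{prop}\label{prop:count}
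The following hold.
\begin{enumerate}
\item The number of configurations is $\displaystyle \frac{N!}{2^M M!}\prod_{i=1}^n d_i$.
\item Suppose $M\ge1$. Draw $n-1$ balls without replacement from an urn containing $d_i-1$ balls labelled $i$ for each $i$. The child sequence $(c_1,\dots,c_n)$ of $T(d)$ is distributed as the numbers of balls drawn with each label. Given its child sequence, $T(d)$ is uniform among rooted trees on $[n]$ with that child sequence.
\end{enumerate}
\end{prop}

\begin{proof}
For positive integers $\delta_1,\dots,\delta_n$ with sum $2n-2$, there are $(n-2)!/\prod_i(\delta_i-1)!$ trees on $[n]$ with these degrees \cite[Theorem~3.1]{Moon}. Each is the red tree of exactly $(2M-1)!!\prod_i(d_i)_{\delta_i}$ configurations, where $(2M-1)!!=(2M)!/(2^MM!)$. By Vandermonde's identity, the number of configurations is therefore
\[
(2M-1)!!\,(n-2)!\sum_{\delta}\prod_i d_i\binom{d_i-1}{\delta_i-1}=(2M-1)!!\,(N)_{n-2}\prod_i d_i .
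\]
Since $(N)_{n-2}=N!/(2M)!$, this proves (1).

Rooting a tree with degrees $\delta$ at $u$ gives the child sequence $c_i=\delta_i-1+\I{i=u}$, and there are $d_u-\delta_u$ choices for the distinguished half-edge. So this rooted tree has probability proportional to
\[
(d_u-\delta_u)\prod_i(d_i)_{\delta_i}=\prod_i d_i\,(d_i-1)_{c_i},
\]
which depends only on $c$. There are $(n-1)!/\prod_i c_i!$ rooted trees with child sequence $c$, as one sees by attaching a new leaf to the root. Thus $c$ has probability proportional to $\prod_i\binom{d_i-1}{c_i}$, which proves (2).
\end{proof}

\section{Concentration of child sequences}\label{sec:conc}

From now on $p$ is fixed. Call a sequence of degree sequences \emph{admissible} if their lengths $n$ tend to infinity (not necessarily through all integers), each has even sum at least $2n$, and (a) and (b) hold. We work with an arbitrary admissible sequence and usually omit $n$ from the notation. Note that $M\ge1$ and $N\ge n$. Write $\Delta=\max_i d_i$ and $\bT=\sigma n^{-1/2}\,T(d)$.

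\begin{fact}\label{fact}
We have $\sum_i d_i^2=O(n)$, $\Delta=o(n^{1/2})$, $n^{-1}\sum_i d_i\to\mu_1(p)\ge2$, and $0<\sigma<\infty$.
\end{fact}

Let $\rho=1/(\mu_1(p)-1)\in(0,1]$. Let $D$ have law $p$ and, given $D$, let $\xi$ be $\mathrm{Bin}(D-1,\rho)$. Then $\E\xi=1$, so
\[
\mathbf{Var}\,\xi=\E[\xi(\xi-1)]=\rho^2\,\E[(D-1)(D-2)]=\sigma^2 .
\]

\begin{prop}\label{prop:lln}
If $|\varphi(x)|\le1+x^2$ for all integers $x\ge0$, then the child sequence of $T(d)$ satisfies $n^{-1}\sum_i\varphi(c_i)\to\E\varphi(\xi)$ in probability.
\end{prop}

Fact~\ref{fact} and Proposition~\ref{prop:lln} are proved in Appendix~\ref{app}. They allow us to apply the following theorem.

\begin{thm}[Broutin and Marckert {\cite[Theorems~1 and~3]{BM}}]\label{thm:BM}
Consider deterministic child sequences of lengths $n\to\infty$, with largest entry $o(n^{1/2})$. Suppose that their empirical distributions converge pointwise, and with convergence of second moments, to a distribution with mean $1$ and variance $s^2\in(0,\infty)$. If $t_n$ is a uniform rooted labelled tree with the given child sequence of length $n$, then $sn^{-1/2}\,t_n\convdist\cT$ in the GHP topology.\footnote{In \cite{BM} the result is stated for plane trees, and the remark after Theorem~3 there passes to labelled trees. That theorem gives convergence of the rescaled height process in the uniform norm, from which rooted GHP convergence follows in the standard way. Indeed, if $u_0,\dots,u_{n-1}$ are the vertices in depth-first order and $H_i$ is the height of $u_i$, then for $i\le j$ the distance from $u_i$ to $u_j$ is within $2$ of $H_i+H_j-2\min_{i\le l\le j}H_l$. Also, the map $x\mapsto u_{\lfloor nx\rfloor}$ on $[0,1)$ sends $0$ to the root and Lebesgue measure to the uniform measure.}
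\end{thm}

\begin{cor}\label{cor:multi}
For every admissible sequence, $\bT\convdist\cT$.
\end{cor}

\begin{proof}
Realize all the trees on one probability space. We have $\max_i c_i\le\Delta=o(n^{1/2})$. Apply Proposition~\ref{prop:lln} to $\varphi(x)=x^2$ and to the indicators of single points. It follows that every subsequence has a further subsequence along which the child sequences almost surely satisfy the hypotheses of Theorem~\ref{thm:BM}, with $s=\sigma$. Along it, Proposition~\ref{prop:count}(2) gives $\E[f(\bT)\mid c]\to\E f(\cT)$ almost surely, for every bounded continuous $f$. Now take expectations.
\end{proof}

\section{Poisson approximation by contraction}\label{sec:poisson}

Throughout this section, $f$ is a bounded continuous real function on GHP space.

\subsection{Prescribing finitely many edges}
A \emph{pattern} is a set $F$ of disjoint pairs of half-edges, each coloured red or blue, whose red edges form a forest on $[n]$. We write $F\subset C$ if all edges of $F$ occur in $C$ with the prescribed colours.

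Suppose $F$ has $a$ red and $b$ blue edges. Its red forest has $n-a$ components, counting isolated vertices. For each component $B$, let $d^F_B$ be the number of half-edges at vertices of $B$ that are not used by $F$. Thus $d^F$ is the sequence of degrees left after contracting the red edges of $F$ and deleting the blue ones. Define
\[
w(F)=\Big(\frac{2M}{N}\Big)^{b}\prod_B\frac{d^F_B}{\prod_{i\in B}d_i}\,.
\]
We need just two properties of this weight.
\begin{itemize}
\item $0\le w(F)\le1$. Indeed, $2M\le N$; contracting an edge replaces two degrees $x,y\ge1$ by $x+y-2\le xy$; and deleting an edge only lowers degrees.
\item $w(F\cup F')=w(F)w(F')$ if $F$ and $F'$ touch disjoint sets of vertices. This holds because an untouched vertex contributes a factor $1$.
\end{itemize}

\begin{prop}\label{prop:pattern}
Fix $k\ge1$. Uniformly over patterns $F$ with $k$ edges,
\[
N^k\,\E\big[f(\bT)\I{F\subset C}\big]=w(F)\,\E f(\cT)+o(1).
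\]
\end{prop}

\begin{proof}
It suffices to treat an arbitrary sequence of patterns $F=F_n$ with $a$ red and $b$ blue edges, where $a$ and $b$ are fixed and $a+b=k$.

A set of edges completes the red forest of $F$ to a spanning tree exactly when it forms a spanning tree on the components of that forest. So contracting the red edges of $F$ and deleting the blue ones is a bijection from configurations containing $F$ to configurations with degree sequence $d^F$. It replaces $(n,M,N)$ by $(n-a,\,M-b,\,N-a-2b)$. Proposition~\ref{prop:count}(1) therefore gives, for large $n$,
\begin{equation}\label{eq:exact}
\Prob\{F\subset C\}=\frac{2^b(M)_b}{(N)_{a+2b}}\prod_B\frac{d^F_B}{\prod_{i\in B}d_i}=N^{-k}\big(w(F)+O(1/N)\big).
\end{equation}
(If $b>M$ or some $d^F_B=0$, both sides of the first equality vanish.) The second equality uses only $0\le 2M/N\le1$, so it is valid however slowly $M$ grows, and also when $M$ is bounded.

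Let $A$ be the event that $F\subset C$ and the distinguished half-edge is not used by $F$. The rest of the event $\{F\subset C\}$ has probability $(b/M)\Prob\{F\subset C\}$. This is zero if $b=0$. Otherwise it is $O(N^{-k-1})$, by \eqref{eq:exact} and the bound $(M)_b/M\le N^{b-1}$. Hence $N^k\Prob\{A\}=w(F)+o(1)$, and it remains to show that
\begin{equation}\label{eq:cond}
\E[f(\bT)\mid A]\to\E f(\cT)
\end{equation}
along those $n$ for which $\Prob\{A\}>0$.

Given $A$, the bijection above produces a uniform rooted configuration with degree sequence $d^F$; call its tree $T'$. The sequences $d^F$ are admissible. Their entries are positive and $M-b\ge1$, since $\Prob\{A\}>0$. Moreover, $d^F$ is obtained from $d$ by removing at most $2k$ entries and inserting at most $2k$ entries, each of size at most $2k\Delta=o(n^{1/2})$, so (a) and (b) still hold. By Corollary~\ref{cor:multi}, and since $(n-a)/n\to1$, we have $\sigma n^{-1/2}\,T'\convdist\cT$.

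Finally, $T'$ is $T(d)$ with $a$ edges contracted. The contraction sends root to root and changes distances by at most $a$. It maps the uniform measure to a measure within total variation distance $a/n$ of the uniform measure on $T'$. So the GHP distance between $\bT$ and $\sigma n^{-1/2}\,T'$ is $O(n^{-1/2})$, and \eqref{eq:cond} follows.
\end{proof}

\subsection{Loops and double edges}
A \emph{defect} is a pattern consisting either of one loop, or of two edges joining the same two distinct vertices. (A loop is necessarily blue, and at most one of two parallel edges is red.) Let $X$ be the number of defects contained in $C$, so that $C$ is simple exactly when $X=0$. Put
\[
W(F)=w(F)N^{-|F|},\qquad \lambda_n=\sum_{F\text{ a defect}}W(F).
\]
There are at most $d_i^2$ loops and $O(d_i^2\sum_l d_l^2)$ double edges among the defects touching vertex $i$. By Fact~\ref{fact}, their total $W$-weight is $O(d_i^2/n)$, uniformly in $i$. Therefore
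\begin{equation}\label{eq:lambda}
\lambda_n=O(1)\qquad\text{and}\qquad \eta_n:=\max_i\sum_{\text{defects $F$ touching }i}W(F)=O(\Delta^2/n)=o(1).
\end{equation}

\begin{prop}\label{prop:moments}
For every fixed $j\ge0$, we have $\E[f(\bT)\,(X)_j]=\lambda_n^j\,\E f(\cT)+o(1)$.
\end{prop}

\begin{proof}
The case $j=0$ is Corollary~\ref{cor:multi}, so let $j\ge1$. Then
\[
\E[f(\bT)\,(X)_j]=\sum\E\big[f(\bT)\I{F_1\cup\dots\cup F_j\subset C}\big],
\]
where the sum is over ordered tuples of distinct defects whose union $F$ is a pattern. Group the tuples according to the number $k\le2j$ of edges of $F$ and the number $v$ of vertices it touches.

The pattern $F$ uses at least two half-edges at each of these vertices, so $k\ge v$. Equality holds exactly when $F_1,\dots,F_j$ are pairwise vertex-disjoint. Indeed, a defect inside $F$ is determined by its two half-edges at any one of its vertices, so two distinct defects sharing a vertex use at least three half-edges there.

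Given $k$ and $v$, there are $O(1)$ possible isomorphism types for the coloured multigraph $F$, and each $F$ comes from $O(1)$ tuples. If a type has degrees $\ell_1,\dots,\ell_v\ge2$, which sum to $2k$, then the number of patterns of that type is at most
\[
\prod_{x=1}^v\sum_{i=1}^n d_i^{\ell_x}\le\Delta^{2k-2v}\Big(\sum_{i=1}^n d_i^2\Big)^v=O\big(n^k(\Delta^2/n)^{k-v}\big).
\]
So there are $o(n^k)$ tuples when $k>v$, and $O(n^k)$ when $k=v$. By Proposition~\ref{prop:pattern}, each tuple contributes $W(F)\,\E f(\cT)+o(n^{-k})$, where $W(F)\le n^{-k}$. The tuples with $k>v$ and all the error terms thus contribute $o(1)$ in total. Since $W$ is multiplicative over vertex-disjoint unions,
\[
\E[f(\bT)\,(X)_j]=\E f(\cT)\sum_{\substack{F_1,\dots,F_j\\ \text{pairwise vertex-disjoint}}}W(F_1)\cdots W(F_j)+o(1).
\]
Without the disjointness condition, the last sum would be $\lambda_n^j$. A defect touches at most two vertices, so the omitted terms total at most $2\binom j2\lambda_n^{j-1}\eta_n$, which is $o(1)$ by \eqref{eq:lambda}.
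\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:final}

Let $f$ be bounded and continuous, and let $\Lambda=\sup_n\lambda_n<\infty$. For every $J\ge1$, the Bonferroni inequalities and Taylor's theorem give
\[
\Big|\I{X=0}-\sum_{j<J}\frac{(-1)^j}{j!}(X)_j\Big|\le\frac{(X)_J}{J!}
\qquad\text{and}\qquad
\Big|e^{-\lambda_n}-\sum_{j<J}\frac{(-\lambda_n)^j}{j!}\Big|\le\frac{\Lambda^J}{J!}\,.
\]
Multiply the first inequality by $|f(\bT)|$ and take expectations. Apply Proposition~\ref{prop:moments} with the function $f$ for the terms $j<J$, and with the constant function $1$ for the error term. This yields
\[
\limsup_{n\to\infty}\Big|\E\big[f(\bT)\I{X=0}\big]-e^{-\lambda_n}\E f(\cT)\Big|\le2\|f\|_\infty\frac{\Lambda^J}{J!}\,.
\]
Letting $J\to\infty$, we obtain
\[
\E\big[f(\bT)\I{X=0}\big]=e^{-\lambda_n}\E f(\cT)+o(1).
\]
The case $f=1$ shows that $\Prob\{X=0\}=e^{-\lambda_n}+o(1)$, which is bounded away from zero for large $n$. In particular, simple tree-rooted graphs with degree sequence $d^n$ exist for large $n$. By Section~\ref{sec:model}, $T_n$ has the law of $T(d^n)$ given $X=0$, so
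\[
\E f\big(\sigma n^{-1/2}\,T_n\big)=\frac{\E\big[f(\bT)\I{X=0}\big]}{\Prob\{X=0\}}\longrightarrow\E f(\cT).
\]
Together with Fact~\ref{fact}, which gives $0<\sigma<\infty$, this proves the theorem.\hfill\qed

\appendix
\section{Proofs of Fact~\ref{fact} and Proposition~\ref{prop:lln}}\label{app}

Both proofs use the following consequence of (a) and (b). For each fixed $K$,
\begin{equation}\label{eq:tail}
\frac1n\sum_{i:\,d_i>K}d_i^2\to\epsilon_K:=\sum_{k>K}k^2p(k),
\end{equation}
and $\epsilon_K\to0$ as $K\to\infty$.

\begin{proof}[Proof of Fact~\ref{fact}]
The first bound is immediate from (b). The second follows from \eqref{eq:tail}, since $\Delta^2\le K^2+\sum_{i:\,d_i>K}d_i^2$ for every $K$. Truncating at $K$ and using (a) and \eqref{eq:tail} gives $n^{-1}\sum_i d_i\to\mu_1(p)$, and hence $\mu_1(p)\ge2$. As $p(2)<1$, it follows that $p(k)>0$ for some $k\ge3$, so $\sigma>0$. Lastly, $\sigma<\infty$ because $\mu_2(p)<\infty$.
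\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lln}]
We use the urn of Proposition~\ref{prop:count}(2). By Fact~\ref{fact}, $(n-1)/N\to\rho$, so any $r$ specified balls are all drawn with probability $(n-1)_r/(N)_r\to\rho^r$. Thus any fixed number of balls are drawn asymptotically independently, each with probability $\rho$.

Fix $K$. Uniformly over $i\ne l$ with $d_i,d_l\le K$, the pair $(c_i,c_l)$ is then within $o(1)$ in total variation of a pair of independent $\mathrm{Bin}(d_i-1,\rho)$ and $\mathrm{Bin}(d_l-1,\rho)$ variables. So $n^{-1}\sum_{i:\,d_i\le K}\varphi(c_i)$ has mean tending to $\E[\varphi(\xi)\I{D\le K}]$ and variance tending to zero.

Since $c_i\le d_i-1$, we have $|\varphi(c_i)|\le d_i^2$, and likewise $|\varphi(\xi)|\le D^2$. By \eqref{eq:tail}, the terms with $d_i>K$ change the average by at most $\epsilon_K+o(1)$, and the event $D>K$ changes the expectation by at most $\epsilon_K$. Letting $K\to\infty$ completes the proof.
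\end{proof}

\end{document}
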